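\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The exact number of maximal canards near piecewise-linear folded singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal canards organise the small oscillations of slow-fast systems near folded singularities. Desroches, Guillamon, Ponce, Prohens, Rodrigues and Teruel introduced a minimal piecewise-linear (PWL) model of these singularities. They studied the maximal canards that stay in its central zone, for small $\eps$ and under a hypothesis on flight times. We determine all maximal canards of this model, including those that cross the switching planes many times. The result needs no such hypothesis, and it holds for every width of the central zone and every $\eps$ for which the slow manifolds exist. A folded node has exactly one maximal canard for each rotation number below an explicit threshold, and a folded saddle has exactly one in total. All of them are reversible and transverse. This also corrects two of the counts stated earlier. Finally, we obtain the exact count for unequal outer slopes, where reversibility is lost.
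\end{abstract}

\section{Introduction}

\subsection{Motivations}
In a slow-fast system with two slow variables, the attracting and the repelling slow manifolds can intersect along isolated orbits, called \emph{maximal canards}. Near a folded node these orbits separate trajectories with different numbers of small oscillations, so they govern which mixed-mode patterns a model can produce~\cite{DGKKOW}.

Desroches \emph{et al.}~\cite{DGPPRT} showed that this mechanism is already present in the piecewise-linear (PWL) system
\begin{equation}\label{sys}
\eps\dot x=-y+f(x),\qquad \dot y=p_1x+p_2z,\qquad \dot z=p_3,
\end{equation}
where
\begin{equation}\label{f}
f(x)=\max\{-\kappa_-(x+\delta),\;0,\;\kappa_+(x-\delta)\}
\end{equation}
and $\kappa_\pm=1$. Here the slow manifolds are explicit half-planes, so the number of maximal canards is well defined for fixed $\eps$. Our aim is to find it. The difficulty is that an orbit may visit both outer zones $\{\pm x>\delta\}$ many times on its way from one half-plane to the other. Each visit adds a transcendental equation to the connection problem.

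\subsection{Review of the literature}

\subsubsection{Smooth systems}
Canards near folded saddles and folded nodes were analysed by Beno\^it~\cite{B90} and by Szmolyan and Wechselberger~\cite{SW01}. Wechselberger~\cite{W05} showed that secondary canards bifurcate from the weak canard when the eigenvalue ratio is an odd integer. Kristiansen~\cite{K20} described the bifurcations at even integers.

\subsubsection{PWL systems}
The use of three linear pieces to model a fold is due to Arima \emph{et al.}~\cite{AON97}; planar canards of this type are studied in~\cite{FDKT16,CFT20}. In higher dimensions, explicit slow manifolds and canards through a single corner were obtained in~\cite{PT13,PTV16}. Connections across a central zone were later used to study the slow passage through a Hopf-like bifurcation~\cite{PDTV21}. A discontinuous analogue of the folded node appears in~\cite{DJ15}.

The closest earlier result, and to our knowledge the best available one for~\eqref{sys}, is Proposition~4.1 of~\cite{DGPPRT} (we refer throughout to the arXiv version). It takes $\kappa_\pm=1$, $p_3>0$, $\delta=\pi\sqrt\eps$ and $\eps$ small, and it supposes that no two maximal canards share a flight time. It concludes that maximal canards are reversible. It also asserts that for $p_1>0>p_2$ there is one with $k$ turns for each $0\le k\le\lfloor\mu\rfloor$, where $\mu=p_1^{3/2}/|p_2p_3|$; that there is exactly one for $p_1,p_2>0$; and that there is none for $p_1<0$. The proof examines only orbits that stay in the central zone $\{|x|\le\delta\}$ during the passage.

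\subsection{Main results of the paper}

\subsubsection{The exact count}
We classify all maximal canards of the model of~\cite{DGPPRT}, for every $\delta>0$ and on the whole range $4\eps p_1\le1$ in which its slow manifolds exist. For $p_1>0>p_2$ their number is $\max\{0,\lceil\mu_\eps\rceil-1\}$, where $\mu_\eps$ is explicit and slightly smaller than $\mu$. For $p_2>0$ there is exactly one, whatever the sign of $p_1$. Thus two of the three counts quoted above must be corrected. For $p_2\ne0$, the flight-time hypothesis becomes a consequence of the classification, and every connection is transverse. We also decide exactly which canards leave the central zone, and we extend the count to arbitrary slopes $\kappa_\pm>0$.

\subsubsection{Method}
For the folded node, the key fact is that the return map to the $y$-nullcline is order preserving in the coordinates time and amplitude, even for orbits that visit an outer zone. To prove this we parametrise such visits by their duration, as is classical for PWL systems~\cite{AVK66}. For the folded saddle we write the connection problem as an integral equation and use the sliding method of Berestycki and Nirenberg~\cite{BN91}. The slow manifolds, the axis of rotation, the central first integral and the reversing symmetry come from~\cite{PT13,DGPPRT}. All the facts that we use about them are verified below.

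\subsection{Outline of the paper}
Section~\ref{sec:main} gives the setting and the classification. In Section~\ref{sec:fold} we locate the canards, describe their bifurcations and compare with~\cite{DGPPRT}. Section~\ref{sec:concl} concludes. The proofs are in Appendices~\ref{appA} and~\ref{appB}.

\section{Three-dimensional PWL slow-fast systems: maximal canards}\label{sec:main}

\subsection{General setting}
We assume throughout that
\begin{equation}\label{hyp}
\eps,\ \delta,\ \kappa_\pm,\ p_3>0,\qquad 4\eps p_1\le\min\{\kappa_-^2,\kappa_+^2\}.
\end{equation}
If the last inequality fails, one outer zone has complex eigenvalues and contains no invariant half-plane. Put $a=\eps p_1$ and $b=\eps^2p_2p_3$, and use $t=z/(\eps p_3)$ as time. Then~\eqref{sys} becomes
\begin{equation}\label{fast}
x'=v:=f(x)-y,\qquad y'=w:=ax+bt.
\end{equation}
Let $\lambda_\pm=\frac12\big(\kappa_\pm+\sqrt{\kappa_\pm^2-4a}\big)>0$, so that $\lambda_\pm^2+a=\kappa_\pm\lambda_\pm$, and define
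\[
Q_\pm=-y\pm\Big(\lambda_\pm x-\frac{bt}{\lambda_\pm}\Big)-\kappa_\pm\delta-\frac{b}{\lambda_\pm^2},
\qquad G_\pm(x)=f(x)-\kappa_\pm(\pm x-\delta).
\]
The function $G_\pm$ is non-negative and vanishes exactly when $\pm x\ge\delta$. Differentiation gives, in all three zones,
\begin{equation}\label{Q}
Q_\pm'=\pm\lambda_\pm\big(Q_\pm+G_\pm(x)\big).
\end{equation}
Hence the half-planes
\[
S^A_\eps=\{x<-\delta,\ Q_-=0\},\qquad S^R_\eps=\{x>\delta,\ Q_+=0\}
\]
are locally invariant. For $\kappa_\pm=1$ they are the attracting and repelling slow manifolds of~\cite{DGPPRT}.

A \emph{maximal canard} is an orbit that meets $S^A_\eps$ and, at a later time, $S^R_\eps$. By Lemma~\ref{lem:ends}, it leaves $S^A_\eps$ at a unique \emph{entry time} $t_-$ and reaches $S^R_\eps$ at a unique \emph{exit time} $t_+$. Its \emph{flight time} is $t_+-t_-$. We call it \emph{confined} if $|x|\le\delta$ on $[t_-,t_+]$, and \emph{re-entrant} otherwise. It is \emph{transverse} if the forward extension of $S^A_\eps$ and the backward extension of $S^R_\eps$ intersect transversally along it. It is \emph{reversible} if it is invariant under
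\[
\mathcal R(x,y,t)=(-x,y,-t).
\]
In general, $\mathcal R$ sends orbits to orbits of the system with $\kappa_-$ and $\kappa_+$ exchanged, and it exchanges the two slow manifolds.

For $p_1>0>p_2$, the central flow rotates about the axis $\{w=0,\ y=b/a\}$. We will see that along a maximal canard $w$ has an odd number $2k+1$ of zeros in $(t_-,t_+)$, and that consecutive zeros are half a turn apart. We call $k$ the \emph{rotation number}. Finally, we set
\begin{equation}\label{mu}
\mu=\frac{\delta}{\pi\sqrt\eps}\,\frac{|p_1|^{3/2}}{|p_2|p_3},\qquad
T(\theta)=\tan\theta-\theta,\qquad
\alpha_\pm=\frac12\arcsin\frac{2\sqrt{\eps p_1}}{\kappa_\pm}\in\Big(0,\frac\pi4\Big],
\end{equation}
the angles being defined for $p_1>0$. When $\kappa_\pm=1$ we write $\alpha$ for $\alpha_\pm$.

\subsection{Classification of maximal canards}

\begin{theorem}\label{main}
Consider system~\eqref{sys}--\eqref{f} with $\kappa_\pm=1$, under~\eqref{hyp}.
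\begin{itemize}
\item[a)] If $p_2\ne0$, every maximal canard is reversible and transverse, and no two have the same flight time.
\item[b)] If $p_1>0$ and $p_2<0$, let
\[
\mu_\eps=\mu-\frac{\tan\alpha-\alpha}{\pi}.
\]
For each integer $k$ with $0\le k<\mu_\eps-1$ there is exactly one maximal canard $\gamma_k$ with rotation number $k$, and there are no other maximal canards. Their number is therefore $\max\{0,\lceil\mu_\eps\rceil-1\}$.
\item[c)] If $p_2>0$, there is exactly one maximal canard, whatever the sign of $p_1$. It satisfies $x'>0$ on $[t_-,t_+]$, so it is confined.
\item[d)] If $p_1\le0$ and $p_2\le0$, no maximal canard exists.
\item[e)] If $p_1>0$ and $p_2=0$, every orbit that meets $S^A_\eps$ is a maximal canard.
\end{itemize}
\end{theorem}

The counting argument does not use the symmetry of $f$, and it gives the following extension.

\begin{theorem}\label{general}
Consider system~\eqref{sys}--\eqref{f} with arbitrary $\kappa_\pm$, under~\eqref{hyp}. Statements b), c) and d) of Theorem~\ref{main} hold with
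\[
\mu_\eps=\mu-\frac{T(\alpha_-)+T(\alpha_+)+T(\chi)}{2\pi},\qquad
\chi=\arccos\min\Big\{\frac{\cos\alpha_-}{\cos\alpha_+},\frac{\cos\alpha_+}{\cos\alpha_-}\Big\}.
\]
If $p_2\neq0$, every maximal canard is transverse.
\end{theorem}

Both theorems are proved in Appendix~\ref{appA}.

\begin{rem}
In Theorem~\ref{main} we have $0<\mu-\mu_\eps\le\frac1\pi-\frac14$, and $\mu-\mu_\eps\sim(\eps p_1)^{3/2}/(3\pi)$ as $\eps\to0$. So for $\delta=\pi\sqrt\eps$ and small $\eps$ there are exactly $\lceil\mu\rceil-1$ maximal canards, fewer than the $\lfloor\mu\rfloor+1$ listed in~\cite[Proposition~4.1(b)]{DGPPRT}. For example, $(p_1,p_2,p_3)=(1,-1,0.1)$ gives nine for every $\eps\le1/4$. The corrected count agrees with the terminology of~\cite{DGPPRT}, where $\mu<1$ is the folded focus: in that range there is no maximal canard.
\end{rem}

\section{Folded singularities: location and bifurcation of the canards}\label{sec:fold}
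In this section $\kappa_\pm=1$. Both propositions are proved in Appendix~\ref{appB}.

\subsection{Folded node}

\begin{proposition}\label{node}
Let $p_1>0$ and $p_2<0$. The equations
\begin{equation}\label{graze}
\cos\phi=\cos\alpha\cos\bar\theta,\qquad T(\phi)-T(\bar\theta)-T(\alpha)=2\pi
\end{equation}
have a unique solution $(\phi,\bar\theta)\in(0,\pi/2)^2$. The number $\nu=T(\bar\theta)/\pi$ depends only on $\eps p_1$, and $\nu\sim4/(\eps p_1)$ as $\eps p_1\to0$. For $0\le k<\mu_\eps-1$ the following statements hold.
\begin{itemize}
\item[a)] The canard $\gamma_k$ is confined if and only if $k=0$ or $\mu_\eps\le k+1+\nu$.
\item[b)] If $\gamma_k$ is confined, its entry point is $(-\delta,y_k,z_k)$, with
\[
y_k=\eps\frac{p_2p_3}{p_1}\tan\alpha\tan\vartheta_k,\qquad
z_k=-p_3\sqrt{\frac{\eps}{p_1}}\,\big((k+1)\pi-\alpha-\vartheta_k\big),
\]
where $\vartheta_k\in(0,\pi/2)$ solves $T(\vartheta_k)=\pi(\mu_\eps-k-1)$.
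\end{itemize}
\end{proposition}

Fix $\eps p_1$ and increase $\mu$. The canard $\gamma_k$ is born at $\mu_\eps=k+1$, where $y_k=0$, from an orbit tangent to both switching planes. Thus it does not branch off the axis of rotation, in contrast with the smooth case~\cite{W05}. If $k\ge1$, it becomes re-entrant when $\mu_\eps$ passes $k+1+\nu$, and it persists for all larger $\mu$. At most $\lceil\nu\rceil+1$ canards are confined. Hence, as $p_3\to0$ with the other parameters fixed, all but a bounded number of the canards are re-entrant.

The leading terms given for $y_k$ and $z_k$ in~\cite{DGPPRT} correspond to replacing $\vartheta_k$ by $\pi/2$ in $z_k$ and on the right of $\tan\vartheta_k=\pi(\mu_\eps-k-1)+\vartheta_k$. This is accurate when $\mu-k$ is large, but $\vartheta_k$ does not tend to $\pi/2$ as $\eps\to0$ with $\mu$ fixed.

\subsection{Folded saddle}

\begin{proposition}\label{saddle}
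Let $p_2>0$ and $p_1\ne0$. The maximal canard enters the central zone at
\[
z=-p_3\sqrt{\eps/|p_1|}\,(\vartheta-\alpha),\qquad\text{where}\quad T(\vartheta)=T(\alpha)+\pi\mu .
\]
For $p_1>0$, $T$ and $\alpha$ are as in~\eqref{mu} and $\vartheta\in(\alpha,\pi/2)$. For $p_1<0$, they are replaced by $T(\theta)=\theta-\tanh\theta$ and $\alpha=\frac12\operatorname{arsinh}(2\sqrt{\eps|p_1|})$, and $\vartheta\in(\alpha,\infty)$.
\end{proposition}

\begin{rem}
For $p_1<0$ this orbit, which is written out in~\eqref{explicit}, contradicts~\cite[Proposition~4.1(d)]{DGPPRT}. The discrepancy comes from the formulas for $\sinh$ and $\cosh$ in Appendix~A of that paper, which as printed give $\cosh^2-\sinh^2=-1$. After this correction every PWL folded saddle has a maximal canard, as in the smooth case~\cite{SW01}.
\end{rem}

\section{Conclusion}\label{sec:concl}
We have determined all maximal canards of the minimal PWL model for folded singularities with $p_3>0$, wherever its slow manifolds exist. Although a canard may cross the switching planes many times, these crossings create no additional connections and do not break the symmetry. The count is decided by one tangent orbit, which is why it is explicit. For the folded node our argument uses the flatness of the central piece of $f$. We have not treated a tilted central piece, which is the natural next case.

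\appendix
\section{Proof of Theorems~\ref{main} and~\ref{general}}\label{appA}
The slopes $\kappa_\pm$ are arbitrary until Section~\ref{sec:sym}. We will use repeatedly that, since $f$ is Lipschitz, $x''$ exists and equals $-w$ whenever $v=0$.

\subsection{Entry and exit conditions}

\begin{lemma}\label{lem:ends}
An orbit is a maximal canard if and only if there are times $t_-<t_+$ such that
\begin{equation}\label{ends}
x=\pm\delta,\qquad v>0,\qquad \pm w=\lambda_\pm v-b/\lambda_\pm\qquad\text{at }t=t_\pm .
\end{equation}
These times are unique.
\end{lemma}

\begin{proof}
On $\{x=\pm\delta\}$ we have $\lambda_\pm Q_\pm=\lambda_\pm v\mp w-b/\lambda_\pm$, so the last condition says that $Q_\pm=0$. If~\eqref{ends} holds, then by~\eqref{Q} the orbit lies on $S^A_\eps$ just before $t_-$ and on $S^R_\eps$ just after $t_+$. Moreover, $e^{\lambda_-t}Q_-$ is non-increasing, and strictly decreasing while $x>-\delta$. So $t_-$ is the last zero of $Q_-$. Likewise, $t_+$ is the first zero of $Q_+$.

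Conversely, let the orbit lie on $S^A_\eps$ at time $t_A$ and on $S^R_\eps$ at time $t_R>t_A$. Put $t_-=\inf\{t>t_A:x>-\delta\}$ and $t_+=\sup\{t<t_R:x<\delta\}$. Then $t_-<t_+$, $Q_\pm(t_\pm)=0$ and $v(t_\pm)\ge0$. Suppose that $v(t_-)=0$, so that $w(t_-)=b/\lambda_-$. If $b\ne0$, then $x$ has a strict local extremum at $t_-$. If $b=0$, then $(x,y)$ is constant. Both contradict the definition of $t_-$. The same argument applies at $t_+$.
\end{proof}

Adding the two conditions on $w$ in~\eqref{ends} gives
\[
2a\delta+b\big(t_+-t_-+\lambda_-^{-1}+\lambda_+^{-1}\big)=\lambda_-v(t_-)+\lambda_+v(t_+)>0 .
\]
This is impossible if $a\le0$ and $b\le0$, which proves statement d).

For $b\ne0$ the flow is $C^1$, and variations $(\xi,\eta)$ of $(x,y)$ at fixed $t$ obey
\begin{equation}\label{var}
\xi'=f'(x)\xi-\eta,\qquad \eta'=a\xi .
\end{equation}
Indeed, at almost every time at which $x=\pm\delta$ we have $x'=0$, hence $y=0$. At almost every such time we also have $y'=0$, that is, $bt=\mp a\delta$. So an orbit meets the switching planes on a null set of times. The difference of two solutions solves~\eqref{var} with $f'(x)$ replaced by a difference quotient of $f$. This quotient is bounded, and it tends to $f'(x(t))$ almost everywhere as both solutions approach a given one. Dominated convergence and Gronwall's inequality give the claim.

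\subsection{The case $p_1>0$, $p_2<0$}\label{sec:nodeproof}
The rescaling
\begin{equation}\label{scale}
(x,y,t)\mapsto\big(|a|^{3/2}x/|b|,\ |a|y/|b|,\ |a|^{1/2}t\big)
\end{equation}
turns~\eqref{fast} into a system of the same form, and we keep the names of the variables. The new system has $a=1$, $b=-1$, half-width $D=\pi\mu$, slopes $c_\pm=2/\sin2\alpha_\pm\ge2$, and $\lambda_\pm=\cot\alpha_\pm$. Thus $w=x-t$. We put
\[
V=1-v=-w',\qquad R=\sqrt{w^2+V^2},\qquad E=D-\pi .
\]
In the central zone $V=1+y$ and $V'=w$, so $R$ is constant there. Conditions~\eqref{ends} say that, for some $\theta_\pm\in(0,\pi/2)$,
\begin{equation}\label{ends2}
x=\pm D,\qquad v=\tan\alpha_\pm\tan\theta_\pm,\qquad \pm w=\tan\alpha_\pm+\tan\theta_\pm\qquad\text{at }t=t_\pm .
\end{equation}

\subsubsection*{The first and last arcs}
For $\theta\in[0,\pi/2)$, let $\Gamma_\theta$ be the orbit that satisfies the entry condition in~\eqref{ends2} with $\theta_-=\theta$. It does so at the time $t_-(\theta)=-D+\tan\alpha_-+\tan\theta$. By the addition formulas, the solution of the central equations with these data is
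\begin{equation}\label{first}
w=R_0\sin(t-s_0),\qquad R_0=\sec\alpha_-\sec\theta,\qquad s_0=-E+T(\alpha_-)+T(\theta).
\end{equation}
Here $s_0-t_-=\pi-\alpha_--\theta\in(0,\pi)$. On $(t_-,s_0)$ this solution has $x''=-w>0$, so $-D<x<t$. It therefore describes $\Gamma_\theta$ for $t_-\le t\le\min\{s_0,D\}$. In particular, if $w$ vanishes in $(t_-,D)$, then its first zero is $s_0$.

A zero of $w$ with $|t|<D$ has $x=t$, so it lies in the interior of the central zone. If it is not simple, the orbit coincides with the axis $w=V=0$ for $|t|\le D$. This cannot happen on $\Gamma_\theta$ when $t_-(\theta)<D$, because $w(t_-)<0$. So these zeros are simple. At each of them $w'=-(1+y)$, hence the vector $(w,1+y)$ makes half a turn between consecutive zeros, always in the same sense.

A maximal canard is an orbit $\Gamma_\theta$ with $\theta>0$. By~\eqref{ends2} it has $-D<t_-<t_+<D$ and $w(t_-)<0<w(t_+)$. So $w$ has an odd number of zeros $s_0<\dots<s_{2k}$ in $(t_-,t_+)$. Write $R_n$ for the value of $R$ at $s_n$. Applying~\eqref{first} to the reflected orbit gives
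\begin{equation}\label{last}
s_{2k}=E-T(\alpha_+)-T(\theta_+),\qquad R_{2k}=\sec\alpha_+\sec\theta_+ .
\end{equation}
In particular, all these zeros lie in $(-E,E)$.

Conversely, suppose that $\theta>0$ and that the zero $s_{2k}$ on $\Gamma_\theta$ satisfies~\eqref{last} for some $\theta_+\in(0,\pi/2)$. Since $w'>0$ at zeros of even index, the pair $(s_{2k},R_{2k})$ determines the point of the orbit. So $\Gamma_\theta$ continues along the reflected arc and is a maximal canard with rotation number $k$.

\subsubsection*{An order-preserving return map}
For a solution of~\eqref{var}, put
\[
A=w\xi+V\eta,\qquad B=V\xi-w\eta .
\]
Both are constant in the central zone. The next lemma describes their change during a visit to the left zone.

\begin{lemma}\label{lem:exc}
Suppose that $x<-D$ on $(t_{\rm i},t_{\rm o})$, that $x=-D$ at both ends, and that $t_{\rm i}\ge1-D$. Then the matrix $M$ that takes $(A,B)(t_{\rm i})$ to $(A,B)(t_{\rm o})$ has positive entries and positive determinant.
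\end{lemma}

\begin{proof}
Write $c=c_-$, $\tau=t_{\rm o}-t_{\rm i}$ and $\sigma=t_{\rm i}+D\ge1$. Subscripts ${\rm i}$ and ${\rm o}$ denote values at the two ends, so $w_{\rm i}=-\sigma$ and $w_{\rm o}=-(\sigma+\tau)$. Let $h$ solve $h''+ch'+h=0$ with $h(0)=0$ and $h'(0)=1$. Put $j(\tau)=\int_0^\tau h$ and $l(\tau)=\int_0^\tau j$. Two integrations and Liouville's formula give
\begin{equation}\label{ids}
h'+ch+j=1,\qquad h+cj+l=\tau,\qquad h'(1-j)+h^2=e^{-c\tau}.
\end{equation}
Since $c\ge2$, we have $h>0$ on $(0,\infty)$ and $h,h'\to0$ at infinity. So $j$ increases from $0$ to $1$. Using also $(e^{c\tau}h)'=e^{c\tau}(1-j)$, we obtain for $\tau>0$
\begin{equation}\label{ineq}
0<j<1,\qquad l>0,\qquad cj<\tau,\qquad 0<ch<1-e^{-c\tau}.
\end{equation}

In the left zone $x''+cx'+x=t$. Hence, as functions of $t-t_{\rm i}$, we have $x+D=v_{\rm i}h+P$, where $P=\sigma j+l$ and $P'=\sigma h+j$. In the same zone,~\eqref{var} has the solutions
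\[
(h',h),\qquad(-h,1-j),\qquad(w+cv,\,V),\qquad(V,\,-w-c).
\]
From now on $h,j,l,P$ and their derivatives are evaluated at $\tau$. Since $x(t_{\rm o})=-D$,
\begin{equation}\label{vo}
v_{\rm i}h=-P,\qquad v_{\rm o}=v_{\rm i}h'+P'=P'-Ph'/h .
\end{equation}
Combining the four solutions above, we see that the flow of~\eqref{var} maps
\[
(w_{\rm i},V_{\rm i})\mapsto(w_{\rm o},V_{\rm o})+c\,(P',P),\qquad
(V_{\rm i},-w_{\rm i})\mapsto(V_{\rm o},-w_{\rm o})-c\,(h,j).
\]
The two initial vectors have $(A,B)=(R_{\rm i}^2,0)$ and $(A,B)=(0,R_{\rm i}^2)$. So three entries of the matrix $R_{\rm i}^2M$ are
\begin{align*}
m_{21}&=c\big(V_{\rm o}P'+(\sigma+\tau)P\big),\\
m_{12}&=c\big((\sigma+\tau)h-jV_{\rm o}\big),\\
m_{22}&=(\sigma+\tau)(\sigma+\tau-cj)+V_{\rm o}(V_{\rm o}-ch).
\end{align*}
By~\eqref{ineq}, $m_{22}>\sigma^2-(ch)^2/4>0$.

For $m_{12}$ it suffices to show that $jV_{\rm o}\le\tau h$. If $h'\ge0$, then $h$ increases on $[0,\tau]$, because each of its critical points is a strict maximum. Thus $j\le\tau h$, while $V_{\rm o}\le1$ because $v_{\rm o}\ge0$. If $h'<0$, then $v_{\rm o}>j$ by~\eqref{vo}. Thus $V_{\rm o}<1-j<ch$, and $jV_{\rm o}<cjh<\tau h$.

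For $m_{21}$ we substitute $V_{\rm o}=1-P'+Ph'/h$ and obtain $m_{21}/c=C_2\sigma^2+C_1\sigma+C_0$. With $q=c+h'/h=(1-j)/h>0$, the identities~\eqref{ids} give
\begin{align*}
C_2&=j(1+h')-h^2&&=1-ch-e^{-c\tau},\\
C_1&=h-2hj+l(1+h')+j^2h'/h+\tau j&&=h(1-j)+qj^2+l(2-ch),\\
C_0&=j-j^2+l(\tau+jh'/h)&&=j(1-j)+l(h+l+qj).
\end{align*}
All three are positive by~\eqref{ineq}.

Finally, the map $(\xi,\eta)\mapsto(A,B)$ has determinant $-R^2$, so $\det M=e^{-c\tau}R_{\rm o}^2/R_{\rm i}^2>0$. Hence $m_{11}m_{22}>m_{12}m_{21}>0$, and $m_{11}>0$.
\end{proof}

\begin{lemma}\label{lem:ret}
Let $s<\hat s$ be consecutive simple zeros of $w$ in $(-E,E)$, with amplitudes $R$ and $\hat R$. The differential of the local return map $(s,R)\mapsto(\hat s,\hat R)$ sends the open positive quadrant into itself.
\end{lemma}

\begin{proof}
At a simple zero we have $w'=-V$, $V=1+y$ and $y'=0$. So a variation $(\xi,\eta)$ moves the zero by $ds=\xi/V$ and changes the value of $V$ there by $\eta$. That is, $R^2\,ds=B$ and $R\,dR=A$. It therefore suffices to show that the transition matrix of $(A,B)$ is the identity or has positive entries.

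Suppose that $w<0$ on $(s,\hat s)$. Then $x<t<D$, so the orbit avoids the right zone. Every critical point of $x$ in this interval has $x''=-w>0$, so $x$ has no local maximum there. Hence $\{x<-D\}$ is empty or a single interval, which starts after the time $s>\pi-D$. The transition matrix is the identity or the matrix $M$ of Lemma~\ref{lem:exc}.

If $w>0$, we apply this to the reflected orbit. The reflection reverses time and acts on $(A,B)$ by $J=\operatorname{diag}(1,-1)$. So the transition matrix is the identity or $JM^{-1}J$. The latter has positive entries, because $M$ has positive entries and $\det M>0$.
\end{proof}

Let $I_n$ be the set of $\theta\in[0,\pi/2)$ for which $w$ has at least $n+1$ zeros in $(t_-(\theta),E)$ along $\Gamma_\theta$. Then $s_n$ and $R_n$ are functions on $I_n$.

\begin{lemma}\label{lem:int}
If $I_n$ is not empty, it is an interval $[0,\theta_n^*)$. The functions $s_n$ and $R_n$ are continuous on it and have positive derivatives for $\theta>0$. Moreover, $s_n\to E$ as $\theta\to\theta_n^*$.
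\end{lemma}

\begin{proof}
The zeros are simple, so $I_n$ is open in $[0,\pi/2)$ and $s_n$, $R_n$ are $C^1$. For $\theta>0$ their derivatives are positive, by~\eqref{first} and Lemma~\ref{lem:ret}.

Suppose that a sequence in $I_n$ converges to $\theta$, and that $\limsup s_n<E$ along it. Then $\theta<\pi/2$ by~\eqref{first}. The $n+1$ zeros accumulate at zeros on $\Gamma_\theta$ in $[s_0(\theta),E)$. No two of them merge, since the limiting zeros are simple. Hence $\theta\in I_n$.

Since $s_n$ increases on each component of $I_n$, it follows that each component contains its left endpoint. By openness, that endpoint is $0$. The right endpoint is not in $I_n$, so $s_n\to E$ there.
\end{proof}

\subsubsection*{The count}
After a reflection we may assume that $\alpha_-\ge\alpha_+$. On $\Gamma_0$ we have $R_0=\sec\alpha_-\le\sqrt2<\pi$. So the solution~\eqref{first} satisfies $|x|<D$ for $|t|\le E$, and it describes $\Gamma_0$ up to the time $E$. By Lemma~\ref{lem:int}, $I_n$ is non-empty if and only if $s_0(0)+n\pi<E$. In that case
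\[
s_n(0)=-E+T(\alpha_-)+n\pi,\qquad R_n(0)=\sec\alpha_- .
\]
In particular, $I_{2k}$ is non-empty if $k+1<\mu_\eps$. It is also non-empty if a canard with rotation number $k$ exists.

Assume then that $I_{2k}\neq\emptyset$. On this interval the second equation of~\eqref{last} defines a continuous, strictly increasing function $\theta_+(\theta)\in[0,\pi/2)$, with $\theta_+(0)=\chi$. The canards with rotation number $k$ correspond to the positive zeros of
\[
\Phi(\theta)=s_{2k}(\theta)-E+T(\alpha_+)+T(\theta_+(\theta)).
\]
By Lemma~\ref{lem:int}, $\Phi$ is continuous, strictly increasing, and positive near $\theta_{2k}^*$. Also $\Phi(0)=2\pi(k+1-\mu_\eps)$. So there is exactly one positive zero if $k+1<\mu_\eps$, and none otherwise. This proves statement b).

Near the last zero of a canard, the plane $\{w=0\}$ is transverse to the flow. The extension of $S^A_\eps$ cuts it along the curve $\theta\mapsto(s_{2k},R_{2k})$, whose tangent has signs $(+,+)$. The extension of $S^R_\eps$ cuts it along the curve~\eqref{last}, parametrised by $\theta_+>0$, whose tangent has signs $(-,+)$. Hence the canard is transverse.

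\subsection{The case $p_2>0$}
We return to the variables of~\eqref{fast}, now with $b>0$. Put $\Lambda=\lambda_-+\lambda_+$ and $v_*=b/(\lambda_-\lambda_+)>0$, so that
\begin{equation}\label{diff}
Q_+-Q_-=\Lambda(x-v_*t)+\text{constant}.
\end{equation}

\subsubsection*{Every canard is monotone}
Take a maximal canard with flight time $L$. For $t\in[t_-,t_+]$, equation~\eqref{Q} and $Q_\pm(t_\pm)=0$ give
\begin{equation}\label{Qint}
-Q_\pm(t)=\lambda_\pm\int_0^{|t_\pm-t|}e^{-\lambda_\pm r}\,G_\pm\big(x(t\pm r)\big)\,dr .
\end{equation}
For $0<d\le L$, let
\[
g(d)=\min\{x(t+d)-x(t):\ t_-\le t\le t_+-d\}.
\]
Suppose that $g(d)\ge0$. The functions $G_\pm$ are non-negative, $G_-$ is non-decreasing and $G_+$ is non-increasing. So~\eqref{Qint} gives $Q_-(t+d)\le Q_-(t)$ and $Q_+(t+d)\ge Q_+(t)$ for $t_-\le t\le t_+-d$. By~\eqref{diff}, $g(d)\ge v_*d>0$.

Thus the continuous function $g$ has no zero in $(0,L]$. Since $g(L)=2\delta>0$, we conclude that $g(d)\ge v_*d$ for all $d$. Hence $v\ge v_*$ on $[t_-,t_+]$.

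\subsubsection*{An integral equation}
For a function $u$ on $[0,L]$, define $K_Lu=(U_-+U_+)/\Lambda$, where
\[
U_-(t)=\kappa_-\lambda_-\int_0^te^{-\lambda_-(t-r)}u(r)\,dr,\qquad
U_+(t)=\kappa_+\lambda_+\int_t^Le^{-\lambda_+(r-t)}u(r)\,dr .
\]
We differentiate~\eqref{diff} and~\eqref{Qint}, using that $G_\pm(\pm\delta)=0$ and that $G_\pm'=\mp\kappa_\pm$ in the central zone. With time measured from $t_-$, we obtain
\begin{equation}\label{inteq}
v=v_*+K_Lv,\qquad \int_0^Lv=2\delta .
\end{equation}

Conversely, let $v$ be a positive continuous solution of~\eqref{inteq}, and take $u=v$ above. The relations $U_\pm'=\pm\lambda_\pm(U_\pm-\kappa_\pm v)$ and $U_-+U_+=\Lambda(v-v_*)$ give
\[
U_\pm=\lambda_\pm v\pm v'-b/\lambda_\pm,\qquad\text{and then}\qquad v''=-av-b .
\]
Define $t_-$ by $bt_--a\delta=-v'(0)$. Then $x=-\delta+\int_0^{t-t_-}v$ and $y=-v(t-t_-)$ solve~\eqref{fast} on $[t_-,t_-+L]$, with $w=-v'$. The equalities $U_-(0)=U_+(L)=0$ give~\eqref{ends}. So maximal canards correspond bijectively to the pairs $(L,v)$ that solve~\eqref{inteq} with $v$ positive and continuous.

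\subsubsection*{Existence and uniqueness}
Put $v_L=v_*\sum_{n\ge0}K_L^n1$ and $\Delta(L)=\int_0^Lv_L\in(0,\infty]$. If $v=v_*+K_Lv$ has a positive continuous solution, then $v\ge v_*$ and $K_Lv\le(1-v_*/\max v)\,v$. Since $K_L$ is a positive operator, $\|K_L^n\|\to0$ in the supremum norm, and so $v=v_L$. Conversely, if $\Delta(L)<\infty$, then $v_L$ solves the equation by monotone convergence. It is continuous because $K_L$ maps integrable functions to continuous ones. Therefore maximal canards correspond to the solutions of $\Delta(L)=2\delta$.

The same argument shows that $\Delta(L)<\infty$ if and only if $\|K_L^n\|<1$ for some $n$. This condition is open in $L$ and holds for small $L$. Each term $\int_0^LK_L^n1$ is the integral over $[0,L]^{n+1}$ of a bounded positive function that does not depend on $L$. So it is continuous and strictly increasing in $L$, and it vanishes at $L=0$.

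It follows that $\Delta$ is finite exactly on an interval $(0,L^*)$, where it is continuous and strictly increasing, with $\Delta(0+)=0$. Moreover, $\Delta\to\infty$ as $L\to L^*$. This follows from monotone convergence if $L^*<\infty$, and from $\Delta(L)\ge v_*L$ otherwise. Hence $\Delta(L)=2\delta$ has exactly one solution, which proves statement c).

For transversality, let $(\xi,\eta)$ be a solution of~\eqref{var} tangent to both extended slow manifolds. The variations $q_\pm=-\eta\pm\lambda_\pm\xi$ of $Q_\pm$ vanish at $t_\pm$. On $[t_-,t_+]$ they satisfy $q_\pm'=\pm\lambda_\pm q_\pm-\kappa_\pm\lambda_\pm\xi$. Since $q_+-q_-=\Lambda\xi$, we get $\xi=K_L\xi$. As $\|K_L^n\|\to0$, this forces $\xi=0$ and then $\eta=0$. The proof of Theorem~\ref{general} is complete.

\subsection{Equal slopes}\label{sec:sym}
Let $\kappa_\pm=1$, so that $\chi=0$ and $\lambda_\pm=\lambda$. Statements b), c) and d) of Theorem~\ref{main}, and transversality, follow from Theorem~\ref{general}.

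For $p_2\ne0$, the reflection $\mathcal R$ permutes the maximal canards, and in case b) it preserves rotation numbers. By uniqueness it fixes each canard. So each canard is reversible, and $t_+=-t_-$. In case b), write $\gamma_k=\Gamma_{\theta_k}$. By reversibility its middle zero is $s_k(\theta_k)=0$. If $\gamma_{k+1}$ exists, then $s_k(\theta_{k+1})<s_{k+1}(\theta_{k+1})=0$, and Lemma~\ref{lem:int} gives $\theta_{k+1}<\theta_k$. So the flight time $-2t_-(\theta_k)$ strictly increases with $k$. This proves statement a).

Finally, let $a>0$ and $b=0$. On $S^A_\eps$ we have $v=-ax/\lambda$, so every orbit on it reaches $x=-\delta$ with $v=a\delta/\lambda$. It then obeys $x''+ax=0$ and reaches $x=\delta$ with the same velocity. Thus~\eqref{ends} holds, which proves statement e). \qed

\section{Proof of Propositions~\ref{node} and~\ref{saddle}}\label{appB}

\begin{proof}[Proof of Proposition~\ref{node}]
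For $\theta\in[0,\pi/2)$, define $\phi\in(0,\pi/2)$ by $\cos\phi=\cos\alpha\cos\theta$, and put $W(\theta)=T(\phi)-T(\theta)-T(\alpha)$. Then $W(0)=0$, and $W'=\tan\theta\,(\tan\phi-\tan\theta)>0$ for $\theta>0$. The identity
\begin{equation}\label{tan}
\tan^2\phi-\tan^2\theta=\tan^2\alpha\,\sec^2\theta
\end{equation}
shows that $W\to\infty$ as $\theta\to\pi/2$. So~\eqref{graze} has a unique solution.

As $\alpha\to0$, $W\to0$ locally uniformly. Hence $\bar\theta\to\pi/2$ and $\tan\phi-\tan\bar\theta\to2\pi$. Then~\eqref{tan} gives $\tan\bar\theta\sim4\pi/\alpha^2$, that is, $\nu\sim4/(\eps p_1)$.

We now use the variables of Section~\ref{sec:nodeproof}. If $\gamma_k$ is confined, then~\eqref{first} holds on all of $[t_-,t_+]$. Since $s_k=0$, we have $s_0=-k\pi$, which means that $\theta_k=\vartheta_k$. Undoing~\eqref{scale} gives statement b).

Conversely, take $\theta=\vartheta_k$ in~\eqref{first}. The function $x=t+R_0\sin(t+k\pi)$ is odd and satisfies~\eqref{ends2} at $t_\pm=\pm((k+1)\pi-\alpha-\vartheta_k)$. So $\gamma_k$ is confined if and only if this function is at least $-D$ on $[t_-,t_+]$. Since $R_0=\sec\phi$, its local minima after $t_-$ occur at $t=s_0+\pi+\phi+2\pi n$ for $n\ge0$, with values
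\[
s_0+\pi-T(\phi)+2\pi n=-D+2\pi(n+1)-W(\vartheta_k).
\]
The first of these minima lies in $[t_-,t_+]$ if and only if $k\ge1$. So $\gamma_0$ is always confined. For $k\ge1$ the condition is $W(\vartheta_k)\le2\pi$, that is, $\mu_\eps-k-1\le\nu$. This proves statement a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{saddle}]
After the rescaling~\eqref{scale} we have $b=1$ and half-width $D=\pi\mu$. If $p_1>0$, then $a=1$ and $\lambda_\pm=\cot\alpha$. If $p_1<0$, then $a=-1$ and $\lambda_\pm=\coth\alpha$. The central equation $x''=-ax-t$ has the odd solution
\begin{equation}\label{explicit}
x=\frac{\sin t}{\cos\alpha\cos\vartheta}-t\quad(a=1),\qquad\qquad
x=t-\frac{\sinh t}{\cosh\alpha\cosh\vartheta}\quad(a=-1).
\end{equation}
At $t=\vartheta-\alpha$ the addition formulas give
\[
x=T(\vartheta)-T(\alpha)=D,\qquad v=\tan\alpha\tan\vartheta,\qquad w=\tan\vartheta-\tan\alpha,
\]
with $\tanh$ in place of $\tan$ when $a=-1$. So~\eqref{ends} holds at $t_\pm=\pm(\vartheta-\alpha)$. The velocity is even and decreases on $[0,t_+]$, so it is positive on $[t_-,t_+]$. The solution therefore stays in the central zone on this interval, and it is the maximal canard. Undoing~\eqref{scale} gives the stated entry point.
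\end{proof}

\end{document}
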